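\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\R{{\mathbb R}}
\def\nil{{\mathrm{Nil}}}
\def\Re{{\mathrm{Re}\,}}
\def\Im{{\mathrm{Im}\,}}
\def\dv{{\mathrm{div}\,}}
\def\hess{{\mathrm{Hess}\,}}

\begin{document}

\title{Green's formula and the spinor energy of surfaces of revolution
in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and main results}
\label{sec1}

This paper gives a short proof of the theorem of Berdinsky and
Taimanov \cite{BT2} on the spinor energy $E$, their analog of the
Willmore functional for surfaces in the Heisenberg group $\nil$.

The theorem expresses the energy of a closed surface of revolution
$M$ as $\frac{\pi}{2}\chi(M)$ plus the integral of a square, and
says that this square vanishes identically only on constant mean
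curvature (cmc) spheres. Hence $E>0$ for tori of revolution, and
$E\geq\pi$ for spheres of revolution, with equality exactly in the
cmc case (see Theorem \ref{th1} and its corollaries).

The proof in \cite{BT2} passes to the space of orbits, takes the
equations of the generating curve from \cite{FMP}, rewrites $E$ as
an integral over this curve, and recognizes a part of the integrand
as a total derivative. Berdinsky and Vyatkin \cite{BV} follow the
same scheme in other Thurston geometries.

We observe that no reduction of the functional is needed. On every
surface, symmetric or not, the energy density satisfies
$$
H^2-\frac{n_3^2}{4}=\Re (W^2)-\Delta\log\rho ,
$$
where $\rho$ is the distance to the axis and $W$ is an explicit
complex function (see \S \ref{sec2}). On a surface of revolution $W$
is real, so the bound $E\geq\frac{\pi}{2}\chi(M)$ is Green's formula
for the logarithm. The generating curve is used only to write $W$ in
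the notation of \cite{BT2} and to see when it vanishes
(see \S \ref{sec3}).

The same identity replaces the two long computations of \cite{BT2}.
The value $E=\pi$ on the cmc spheres is found there from their
explicit conformal parametrization; here it is the case $W=0$. These
spheres are shown to be critical points of $E$ in \cite{BT2,BV} by
deriving the Euler--Lagrange equation and substituting them into it;
here the reason is that $W^2$ vanishes to second order
(see Theorem \ref{th2}). We use neither the Weierstrass
representation nor the curvature tensor of $\nil$.

The idea of completing $H^2$ to a square by the Laplacian of a
logarithm comes from Simon's monotonicity formula in Euclidean space
\cite{Simon}, where the distance is measured from a point. What is
added here is that in $\nil$ the distance from the axis produces
exactly the spinor energy.

In \S \ref{sec5} and in the appendix, which are not needed for the
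proof, we show that the inequalities fail without the symmetry.

\section{The horizontal projection of surfaces in the Heisenberg group}
\label{sec2}

We regard $\nil$ as $\R^3$ with the metric
$$
dx^2+dy^2+\omega^2, \qquad \omega=dz-x\,dy .
$$
In the cylindrical coordinates given by $x=\rho\cos\phi$,
$y=\rho\sin\phi$, $h=z-\frac{xy}{2}$ this metric is
\begin{equation}
\label{metric}
d\rho^2+\rho^2d\phi^2+\omega^2, \qquad
\omega=dh-\frac{\rho^2}{2}\,d\phi ,
\end{equation}
and the rotations about the $z$-axis are the shifts of $\phi$.

Let $M$ be an immersed surface with unit normal $n$, mean curvature
$H=-\frac12\dv n$, area element $d\mu$, and Laplace--Beltrami
operator $\Delta$. Put
$$
n_3=\omega(n)=\langle n,\partial_z\rangle, \qquad
P=H+\frac{i}{2}\,n_3 .
$$
The spinor energy of a closed surface is defined in \cite{BT1} as
the integral, in a conformal parameter, of the product of the two
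potentials of a Dirac operator. Both potentials equal
$\frac12Pe^{\alpha}$, where $e^{2\alpha}$ is the conformal factor.
Thus
\begin{equation}
\label{energy}
E(M)=\frac14\int_M P^2\,d\mu
=\frac14\int_M\left(H^2-\frac{n_3^2}{4}\right)d\mu .
\end{equation}
The imaginary part drops out because $-2\int_M Hn_3\,d\mu$ is the
variation of area under the translations along $z$, which are
isometries.

Consider the horizontal projection $\zeta=x-iy$. The Lagrange
equations for a geodesic of $\nil$ say that $c=\dot z-x\dot y$ is
constant, $\ddot x=-c\dot y$, and $\ddot y=c\dot x$. So
$\ddot\zeta=-ic\dot\zeta$, that is,
$$
\hess\zeta\,(X,X)=-i\,\omega(X)\,d\zeta(X).
$$
Since $dx,dy,\omega$ are orthonormal, this Hessian is traceless, and
$\langle d\zeta,d\zeta\rangle=0$ for the complex bilinear extension
of the metric. Subtracting the normal components, we get on $M$
\begin{equation}
\label{zeta}
\Delta\zeta=-\hess\zeta\,(n,n)+2H\,d\zeta(n)=2P\,d\zeta(n), \qquad
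\langle\nabla\zeta,\nabla\zeta\rangle=-d\zeta(n)^2 ,
\end{equation}
where $\nabla$ is the gradient on $M$.\footnote{The first formula is
the horizontal part of the mean curvature equation. For minimal
surfaces, in a conformal parameter, see \cite{Daniel}.}
Therefore, away from the axis,
$$
\Delta\log\zeta
=2P\,\frac{d\zeta(n)}{\zeta}+\left(\frac{d\zeta(n)}{\zeta}\right)^2
=W^2-P^2, \qquad \mbox{where}\quad W=P+\frac{d\zeta(n)}{\zeta}.
$$
Now $\log\zeta=\log\rho-i\phi$, and
$\langle n,\partial_\phi\rangle
=\rho^2\left(d\phi(n)-\frac12n_3\right)$ by \eqref{metric}.
Separating real and imaginary parts, we arrive at

\begin{proposition}
\label{prop1}
On any oriented surface immersed in $\nil$, away from the $z$-axis,
\begin{equation}
\label{main}
H^2-\frac{n_3^2}{4}=\Re(W^2)-\Delta\log\rho ,
\end{equation}
where
\begin{equation}
\label{W}
\Re W=H+\frac{d\rho(n)}{\rho}, \qquad
\Im W=-\frac{\langle n,\partial_\phi\rangle}{\rho^2}.
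\end{equation}
In particular, $W$ is real on surfaces of revolution about this axis.
\end{proposition}

\section{Constant mean curvature spheres and the equation $W=0$}
\label{sec3}

Let $M$ be a smooth closed connected surface of revolution, possibly
with self-intersections. It is generated by a curve $\gamma$ in the
half-plane of orbits with coordinates $u=\rho\geq0$ and $v=h$.
Either $\gamma$ is a closed curve in $\{u>0\}$ and $M$ is a torus,
or $\gamma$ is an arc meeting the axis just at its two ends, the
poles, and $M$ is a sphere. In both cases the number of poles is the
Euler characteristic $\chi(M)$.

Put $w=\sqrt{1+\rho^2/4}$. By \eqref{metric}, the forms $d\rho$ and
$dh/w$ are orthonormal and $|\partial_\phi|=\rho w$. So the quotient
metric on the half-plane is $du^2+dv^2/w^2$. Let $s$ be the arc
length on $\gamma$ and $\sigma$ the angle from $\partial_u$ to
$\dot\gamma$ in this metric. Then, for one of the two choices of the
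normal (which do not affect $E$),
$$
\dot u=\cos\sigma, \quad \dot v=w\sin\sigma, \quad
d\rho(n)=-\sin\sigma, \quad dh(n)=w\cos\sigma, \quad
d\mu=uw\,ds\,d\phi .
$$
Extend $\sigma$ locally to a function of $\rho$ and $h$. This
extends $n$ to a rotation invariant unit field orthogonal to
$\partial_\phi$. As the volume element is
$\rho\,d\rho\,d\phi\,dh$, we recover the formula of \cite{FMP}:
$$
2H=-\dv n=\frac{1}{\rho}\,\partial_\rho(\rho\sin\sigma)
-\partial_h(w\cos\sigma)=\frac{\sin\sigma}{u}+\dot\sigma .
$$
Hence \eqref{W} becomes
\begin{equation}
\label{Wrot}
W=H-\frac{\sin\sigma}{u}
=\frac12\left(\dot\sigma-\frac{\sin\sigma}{u}\right).
\end{equation}

\begin{proposition}
\label{prop2}
A closed surface of revolution has $W\equiv0$ if and only if it is a
cmc sphere.
\end{proposition}

{\it Proof.} We have $u^2W=u^2H-u\sin\sigma$ and
$\frac{d}{ds}(u\sin\sigma)=2Hu\dot u$, so that\footnote{For constant
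$H$ this is the known first integral of the equations of $\gamma$;
see \cite{Tomter,FMP,BV}.}
$$
\frac{d}{ds}(u^2W)=u^2\dot H .
$$
On a cmc sphere $u^2W$ is therefore constant, and it tends to zero
at a pole. Conversely, if $W\equiv0$, then $H$ is constant and
$\sin\sigma=Hu$. At a maximum of $u$ we have $\cos\sigma=0$, whence
$H\neq0$. Then $\dot v=Huw$ does not vanish off the axis, so
$\gamma$ is not closed and $M$ is a sphere. The proof is complete.

\medskip

Such a sphere exists for each $H>0$ \cite{Tomter,FMP}: take
$\sigma=Hs$, $u=H^{-1}\sin Hs$, and $\dot v=w\sin Hs$ for
$0\leq s\leq\pi/H$. It is smooth at the poles because $u$ is odd and
$v$ is even with respect to each end of the interval.

\section{The spinor energy of surfaces of revolution}
\label{sec4}

At a pole the tangent plane is invariant under the rotations and is
thus the plane $dh=0$. So near the pole $x$ and $y$ are coordinates
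on $M$, and the induced metric is $dx^2+dy^2+O(\rho^2)$. The flux of
$\nabla\log\rho$ out of the disc $\rho\leq\varepsilon$ then tends to
$2\pi$ as $\varepsilon\to0$, and by Green's formula
$$
-\int_{M\cap\{\rho\geq\varepsilon\}}\Delta\log\rho\;d\mu
\ \longrightarrow\ 2\pi\chi(M).
$$
Integrating \eqref{main} and using \eqref{Wrot} and Proposition
\ref{prop2}, we obtain the main result.\footnote{In the arXiv version
of \cite{BT2} the statement of Theorem 2 has $\frac{\pi}{8}$ in place
of $\frac{\pi}{16}$. This is a misprint: the computation preceding
that statement also gives $\frac{\pi}{16}$.}

\begin{theorem}[Berdinsky--Taimanov \cite{BT2}]
\label{th1}
Let $M$ be a closed surface of revolution in $\nil$ with generating
curve $\gamma$. Then
\begin{equation}
\label{formula}
\begin{split}
E(M)&=\frac14\int_M W^2\,d\mu+\frac{\pi\chi(M)}{2}\\
&=\frac{\pi}{16}\int_\gamma
\left(\dot\sigma-\frac{\sin\sigma}{u}\right)^2
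\sqrt{4u^2+u^4}\;ds+\frac{\pi\chi(M)}{2},
\end{split}
\end{equation}
and the integrand vanishes identically if and only if $M$ is a cmc
sphere.
\end{theorem}

\begin{corollary}
A sphere of revolution has $E\geq\pi$, and $E=\pi$ if and only if
its mean curvature is constant.
\end{corollary}

\begin{corollary}
Every torus of revolution has positive energy.
\end{corollary}

Since \eqref{main} requires no symmetry, it also yields

\begin{theorem}[Berdinsky--Taimanov \cite{BT2}]
\label{th2}
A cmc sphere of revolution $M$ is a critical point of $E$ with
respect to all smooth variations.
\end{theorem}

{\it Proof.} First let the variation $M_t$ be supported away from
the poles, in the interior of $D=M\cap\{\rho\geq\varepsilon\}$. The
integral of $\Delta\log\rho$ over $D$ is a flux through $\partial D$
and does not depend on $t$. Since $W_0=0$, \eqref{main} gives
$$
E(M_t)-E(M)=\frac14\int_D\Re(W_t^2)\,d\mu_t=O(t^2).
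$$
The integrand of $E$ is a smooth function of the $2$-jet of the
immersion. So the first variation along an arbitrary field $X$ has
the form $\int_M\langle G,X\rangle\,d\mu$ with $G$ smooth on $M$. We
have shown that $G=0$ off the poles, and by continuity $G\equiv0$.
The proof is complete.

\medskip

By the theorem of Abresch and Rosenberg \cite{AR}, every immersed
cmc sphere in $\nil$ is a left translate of a sphere of revolution.
Hence all cmc spheres are critical points of energy $\pi$, which is
the wording of Theorems 1 and 3 of \cite{BT2}. This classification
was not used above.

\section{Final remarks and open questions}
\label{sec5}

It is asked in \cite{BT2} (see also \cite{T}) how to extend
\eqref{formula} to general surfaces. Proposition \ref{prop1} gives
one such extension: for every closed oriented surface disjoint from
the axis
$$
E(M)=\frac14\int_M\left[\left(H+\frac{d\rho(n)}{\rho}\right)^2
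-\frac{\langle n,\partial_\phi\rangle^2}{\rho^4}\right]d\mu .
$$
The deviation from rotational symmetry enters with a negative sign.
This is not a defect of the method: by Proposition \ref{prop3}
below, $E$ has no lower bound on surfaces of any fixed genus, and in
particular the cmc spheres do not minimize it among all spheres.
This answers the first two questions of \cite[\S 5]{BT2} in the
negative.

The following questions are not settled here:

\begin{enumerate}
\item
for which $H$ is the cmc sphere a local minimum of $E$?

\item
what is the infimum of $E$ over tori of revolution?
\end{enumerate}

\section{Appendix. Closed surfaces of negative energy}
\label{sec6}

\begin{proposition}
\label{prop3}
For every $g\geq0$ the infimum of $E$ over closed embedded surfaces
of genus $g$ in $\nil$ is $-\infty$.
\end{proposition}

{\it Proof.} By the energy of a piece of a surface we mean the last
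integral in \eqref{energy} taken over this piece.

a) On the plane $x=0$ we have $H=n_3=0$. Consider the graph
$x=\varepsilon f(y,z)$, where $f\not\equiv0$ is smooth and compactly
supported. In the orthonormal frame of divergence-free fields
$e_1=\partial_x$, $e_2=\partial_y+x\partial_z$, $e_3=\partial_z$ its
normal is
$n=e_1-\varepsilon f_ye_2-\varepsilon f_ze_3+O(\varepsilon^2)$.
Hence $2H=\varepsilon(f_{yy}+f_{zz})+O(\varepsilon^2)$, and the
energy of the graph is
$$
\frac{\varepsilon^2}{16}\int_{\R^2}
\left((f_{yy}+f_{zz})^2-f_z^2\right)dy\,dz+O(\varepsilon^3).
$$
Replacing $f$ by $f(y/\lambda,z/\lambda)$ divides the integral of
the first term by $\lambda^2$ and preserves that of the second.
Taking $\lambda$ large and then $\varepsilon$ small, we get a bump
of negative energy which lies in $|x|<1$ and is supported inside a
square of some side $L$. Translations along $y$ and $z$ preserve its
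energy.

b) Let $\Gamma$ be a smooth closed convex curve in the $(x,y)$-plane,
with curvature $\varkappa$ and arc length $l$, which contains
segments of the lines $x=0$ and $x=1$. The vertical cylinder over
$\Gamma$ has $n_3=0$ and $|H|=|\varkappa|/2$, so its band
$0\leq z\leq L$ has energy $\frac{L}{16}\int_\Gamma\varkappa^2dl$.
Lengthening the two segments does not change this number and makes
room on the side $x=0$ for any number of disjoint bumps. In this way
we get an embedded band of negative energy.

Now stack $k$ vertical translates of this band and close the tube by
two caps, one of them with $g$ handles. Up to a vertical translation
the caps can be chosen independent of $k$. The resulting embedded
surfaces have genus $g$, and their energy tends to $-\infty$ as
$k\to\infty$. The proof is complete.

\end{document}
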